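\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\sT}{\mathsf T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ph}{\mathsf{Ph}}
\newcommand{\Ve}{\mathsf{Vel}}
\newcommand{\suit}{\mathsf{Suit}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cb}[1]{[\![#1]\!]}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
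\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title{Dirac-Lie Algebroids\\ with an Arbitrary Phase Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The structure theorem of Grabowska and Grabowski makes the velocity bundle of a Dirac-Lie algebroid on $E\to M$ into a Lie algebroid. We find the sharp form of this theorem when the phase bundle is not the whole of $E^*$, but has corank $k$ and is based on a submanifold of codimension $m$. Such Dirac-Lie algebroids are classified by Lie algebroid structures on a quotient of the velocity bundle. For $k\ge2$ the velocity bundle itself may admit no Lie algebroid bracket with the given anchor. We prove that it acquires one after adding $\binom k2$ quasi-velocities. After adding $\binom k2+\binom m2$ of them, the Dirac-Lie algebroid becomes, near its base, the restriction of a fully supported one. Both numbers are optimal for all $k$ and $m$. We also treat global extensions, constraints, and the Euler-Lagrange equations of arbitrary Lagrangians.

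\bigskip\noindent
\textit{MSC 2020: 53D17, 70G45, 70H45, 55R37, 57R20.}

\medskip\noindent
\textit{Key words: Dirac structure, Lie algebroid, constraint, Euler-Lagrange equation, classifying space, Stiefel-Whitney class.}
\end{abstract}

\section{Introduction}

Dirac structures \cite{Co} describe Hamiltonian systems together with their constraints. Their linear version, the \emph{Dirac algebroid}, was introduced by Grabowska and Grabowski \cite{GG} as a framework for implicit Lagrangian and Hamiltonian dynamics (see \cite{GBMS} for recent applications). A Dirac algebroid $D$ on a vector bundle $E\to M$ is a linear almost Dirac structure on $E^*$. It is a \emph{Dirac-Lie algebroid} if it is integrable. It has a \emph{phase bundle} $\Ph_D\subset E^*$, which is its support, and a \emph{velocity bundle} $\Ve_D\subset\sT M\oplus E$. Both are based on a submanifold $S\subset M$. Constraints on positions and on momenta are measured by the numbers
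$$m=\dim M-\dim S\,,\qquad k=\rk E-\rk\Ph_D\,.$$
We call $D$ \emph{fully supported} if $\Ph_D=E^*$.

The structure theorem \cite[Theorem 4.4]{GG} states that the velocity bundle of a Dirac-Lie algebroid is a Lie algebroid, and that it ends a short exact sequence of Lie algebroids
\begin{equation}\label{seq}
0\longrightarrow\suit_0(D)\longrightarrow\suit(D)\longrightarrow\Ve_D\longrightarrow0
\end{equation}
built from the linear (`suitable') sections of $D$. For fully supported $D$ there is also a converse: such structures correspond bijectively to Lie algebroids inside $\sT M\oplus E$. This is due to Chen, Liu and Sheng \cite{CLS} in the language of omni-Lie algebroids, and to Jotz Lean \cite{JL} in the language of Dorfman connections. Dirac structures with a smaller support are discussed in \cite{BIS}, and linear ones in \cite{LB}.

For a smaller support, however, the Courant-Dorfman bracket of sections of $D$ is defined only modulo the conormal bundle of $\Ph_D$. It therefore induces a bracket only on a quotient of $\Ve_D$ by a subbundle of rank $k$. It turns out that this bracket cannot always be lifted, so the structure theorem fails in the generality in which it is stated. A particle constrained to $\mathbb{CP}^1\subset\mathbb{CP}^2$ gives a counterexample. A related question is whether $D$ is the restriction of a fully supported Dirac-Lie algebroid, which would reduce its study to the known case.

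Our main result (Theorem \ref{main}) measures both defects exactly. We enlarge $E$ by new quasi-velocities whose momenta are constrained to vanish. This changes neither the phase space nor the Dirac structure on it. Then
$$\binom k2\qquad\text{and}\qquad\binom k2+\binom m2$$
new quasi-velocities suffice, respectively, to make the velocity bundle a Lie algebroid and to extend $D$ to a fully supported Dirac-Lie algebroid over a neighbourhood of $S$. \emph{For every $k$ and $m$, neither number can be lowered.} In particular, the velocity bundle is always a Lie algebroid precisely when $k\le1$, and an extension always exists precisely when $k,m\le1$.

The upper bounds come from a direct construction. As for Poisson submanifolds \cite{Mr,FM}, the relevant object along $S$ is an extension of Lie algebroids. The lower bounds are the harder part, since they must hold for every isotropy Lie algebra and every added bundle. We obtain them from the theorem of Dwyer and Zabrodsky \cite{DZ} on maps between classifying spaces.

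Section 2 fixes the notation, and section 3 classifies Dirac-Lie algebroids with any phase bundle. In section 4 we state the main theorem and construct extensions, near $S$ and globally. Optimality is proved in section 5. Section 6 deals with constraints and the Euler-Lagrange equations. Examples and final remarks occupy sections 7 and 8.

\section{Dirac algebroids and their supports}

Submanifolds are embedded. Statements of \cite{GG} are numbered as in its arXiv version.

The bundle $\cT N=\sT N\oplus\sT^*N$ carries the pairing and the bracket
$$\la X+\alpha,Y+\beta\ra=\alpha(Y)+\beta(X)\,,\qquad
\cb{X+\alpha,Y+\beta}=[X,Y]+\mathcal L_X\beta-i_Yd\alpha\,.$$
An \emph{almost Dirac structure supported on} a submanifold $N_0$ is a maximally isotropic subbundle $D\subset\cT N|_{N_0}$. It is a \emph{Dirac structure} if it satisfies two integrability conditions \cite{BIS,GG}:
\begin{itemize}
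\item[(I)] the projection of $D$ to $\sT N$ lies in $\sT N_0$;
\item[(II)] the sections of $\cT N$ which lie in $D$ along $N_0$ are closed under the bracket.
\end{itemize}
Taking orthogonal complements, we see that (I) means that $D$ contains the conormal bundle $(\sT N_0)^0$. Such structures $D$ correspond bijectively to the almost Dirac structures
$$\bar D=D/(\sT N_0)^0\subset\cT N_0\,.$$
For $X$ tangent to $N_0$, the restriction $X+\alpha\mapsto X|_{N_0}+\alpha|_{\sT N_0}$ preserves brackets. Hence $D$ satisfies (II) if and only if $\bar D$ is a Dirac structure (cf.\ \cite{BIS}).

\begin{rem}\label{amb}
For $\sigma'=X'+\alpha'$ we have
$$\cb{f\sigma,\sigma'}=f\cb{\sigma,\sigma'}-X'(f)\sigma+\la\sigma,\sigma'\ra\,df\,.$$
If $f$ vanishes on $N_0$, the last term is conormal along $N_0$, but need not vanish there. Thus (I) makes the bracket of sections of $D$ independent of their extensions only modulo $(\sT N_0)^0$. This term is overlooked in \cite[Section 3]{GG}. It does not affect fully supported structures.
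\end{rem}

A \emph{Dirac algebroid} on $E$ is an almost Dirac structure $D$ on $E^*$ which is also a vector subbundle of $\tau_2:\cT E^*\to\sT M\oplus E$. Its support is $\Ph_D$, and $\Ve_D=\tau_2(D)$. Throughout, $S$ is their common base and $\nu$ is the normal bundle of $S$. We write $K\subset E|_S$ for the annihilator of $\Ph_D$, so that
$$\Ph_D=F^*,\quad F=E|_S/K\,,\qquad \rk K=k\,,\qquad\rk\nu=m\,.$$
The two components of a vector $u$ in $\sT M\oplus E$, or in $\sT S\oplus F$, are denoted $\rho u$ and $\mu u$.

Coordinates $(x^a)$ on $M$ and a local frame $(e_i)$ of $E$ give coordinates $(x^a,\xi_i)$ on $E^*$. We write elements of $\cT E^*$ as $\dot x^a\pa_{x^a}+\dot\xi_i\pa_{\xi_i}+p_adx^a+y^id\xi_i$. Let $u_\alpha=(\rho_\alpha,\mu_\alpha)$ be a local frame of $\Ve_D$. The local form \cite[Theorem 4.6]{GG} describes $D$ by the equations
\begin{equation}\label{loc}
(x,\xi)\in F^*,\qquad(\dot x,y)=\eta^\alpha u_\alpha\,,\qquad
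p_a\rho_\beta^a+\dot\xi_i\mu_\beta^i=\eta^\alpha\la\xi,c(u_\alpha,u_\beta)\ra\,,
\end{equation}
where the $\eta^\alpha$ are free and $c:\Lambda^2\Ve_D\to F$ is determined by $D$ and the chart. Indeed, a maximally isotropic subspace projecting onto a fibre of $\Ve_D$ is given by a 2-form on that fibre, and linearity of $D$ makes this form linear in $\xi$. Conversely, every system (\ref{loc}) defines a Dirac algebroid in the chart. The \emph{core} $\cC_D$ is the annihilator of $\Ve_D$ in $(\sT^*M\oplus E^*)|_S$.

A section $\sigma$ of $\cT E^*$ is \emph{suitable} if $(\dot x,y)=u(x)$ depends only on $x$ and $(p,\dot\xi)$ is linear in $\xi$. This notion is independent of the chart, and we write $u=\sigma^{\tau_2}$. In a chart, define $\sigma^\flat:\sT M\oplus E\to E$ by $\la\xi,\sigma^\flat(v)\ra=p_a(\rho v)^a+\dot\xi_i(\mu v)^i$. The bracket of two suitable sections is suitable, and
\begin{equation}\label{proj}
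\cb{\sigma,\sigma'}^{\tau_2}=\big([\rho u,\rho u']\,,\ \rho u(\mu u')-\rho u'(\mu u)+\sigma^\flat(u')\big)\,,
\end{equation}
where vector fields act on components in the frame $(e_i)$; see \cite[proof of Theorem 4.3]{GG}.

\section{The structure of a Dirac-Lie algebroid}

We begin with a global description valid for every phase bundle. Step 1 of the proof is the known fully supported case \cite{CLS,JL}. We include it because its formulae are needed later.

\begin{theo}\label{class}
Dirac-Lie algebroids $D$ on $E$ with phase bundle $F^*$ correspond bijectively to subbundles $A\subset\sT S\oplus F$ over $S$ equipped with a Lie algebroid structure with anchor $\rho$. The velocity bundle is the preimage of $A$ in $\sT S\oplus E|_S$, so there is an exact sequence of vector bundles
\begin{equation}\label{KA}
0\longrightarrow K\longrightarrow\Ve_D\longrightarrow A\longrightarrow0\,.
\end{equation}
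If $\Pi$ is the linear Poisson tensor on $A^*$ and $\varphi=\mu^*:F^*\to A^*$, then
\begin{equation}\label{glob}
\bar D_\xi=\{X+\varphi^*a:\ X\in\sT_\xi F^*,\ a\in\sT^*_{\varphi(\xi)}A^*,\ \varphi_*X=i_a\Pi\}\,.
\end{equation}
\end{theo}

\begin{proof}
\emph{Step 1.} Let $D$ be a fully supported Dirac algebroid and put $U=\Ve_D$. By (\ref{loc}), each section $u$ of $U$ lifts locally to a suitable section $\sigma_u$ of $D$, and $\sigma_u^\flat|_U=c(u,\cdot)$. By (\ref{proj}), the section $[u,v]=\cb{\sigma_u,\sigma_v}^{\tau_2}$ of $\sT M\oplus E$ does not depend on the lifts. This bracket is skew-symmetric, obeys the Leibniz rule, and satisfies
\begin{equation}\label{c}
\rho[u,v]=[\rho u,\rho v]\,,\qquad c(u,v)=\mu[u,v]-\rho u(\mu v)+\rho v(\mu u)\,.
\end{equation}
So it determines $D$. Conversely, a Lie algebroid bracket on $U$ with anchor $\rho$ defines a tensor $c$ in each chart by (\ref{c}). The resulting local Dirac algebroids induce the given bracket, hence agree on overlaps.

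Integrability of $D$ is the vanishing of the skew-symmetric tensor $\Upsilon(\sigma_1,\sigma_2,\sigma_3)=\la\cb{\sigma_1,\sigma_2},\sigma_3\ra$ on $D$. The bundle $D$ is spanned by the $\sigma_u$ and by the sections $\zeta^\uparrow$ given by $\eta=0$, $(p,\dot\xi)=\zeta(x)$, where $\zeta\in\Sec(\cC_D)$. We have
$$\cb{\zeta_1^\uparrow,\zeta_2^\uparrow}=0\,,\qquad\Upsilon(\sigma_u,\sigma_v,\zeta^\uparrow)=\zeta([u,v])\,.$$
Thus the components of $\Upsilon$ involving some $\zeta^\uparrow$ vanish exactly when $\Sec(U)$ is closed under the bracket. In that case $\psi=\cb{\sigma_u,\sigma_v}-\sigma_{[u,v]}$ is suitable, $\psi^{\tau_2}=0$, and $\Upsilon(\sigma_u,\sigma_v,\sigma_w)=\la\xi,\psi^\flat(w)\ra$. Applying (\ref{proj}) to the Jacobi identity of the Courant-Dorfman bracket gives
$$[u,[v,w]]-[v,[u,w]]=[[u,v],w]+(0,\psi^\flat(w))\,.$$
Hence $D$ is integrable if and only if its bracket makes $U$ a Lie algebroid.

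\emph{Step 2.} For a general $D$ we use \emph{adapted} charts, in which $S=\{x^J=0\}$ and a part $(e_I)$ of the frame spans $K$ along $S$. The conormal bundle of $F^*$ is spanned by the $dx^J$ and $d\xi_I$. By (\ref{loc}), these covectors lie in $D$ if and only if
\begin{equation}\label{first}
K\subset\Ve_D\subset\sT S\oplus E|_S\,,\qquad c(K,\cdot)=0\,.
\end{equation}
So (\ref{first}) is condition (I). If it holds, include the $e_I$ in the frame $(u_\alpha)$. Then (\ref{loc}) gives $\dot x^J=\dot\xi_I=0$ and leaves $p_J$ and $y^I$ free. The remaining equations exhibit $\bar D$ as a fully supported Dirac algebroid on $F$, with velocity bundle $\Ve_D/K$ and the tensor induced by $c$. Every fully supported Dirac algebroid on $F$ arises in this way from exactly one $D$. Step 1, applied to $\bar D$, yields the bijection.

\emph{Step 3.} Let now $(u_\alpha)$ be a frame of $A$, with the corresponding linear coordinates $w_\alpha$ on $A^*$. Then $w_\alpha\circ\varphi=\la\xi,\mu_\alpha\ra$. For $a=\bar p_bdx^b+\eta^\alpha dw_\alpha$, the covector $\varphi^*a$ has the components $y=\eta^\alpha\mu_\alpha$ and $p_b=\bar p_b+\eta^\alpha\la\xi,\pa_b\mu_\alpha\ra$. The equation $\varphi_*X=i_a\Pi$ reads
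$$\dot x=\eta^\alpha\rho_\alpha\,,\qquad
\dot\xi_i\mu^i_\beta+\eta^\alpha\la\xi,\rho_\alpha(\mu_\beta)\ra=\eta^\alpha\la\xi,\mu[u_\alpha,u_\beta]\ra-\bar p_b\rho^b_\beta\,.$$
Eliminating $\bar p$, we get (\ref{loc}) with $c$ given by (\ref{c}).
\end{proof}

The canonical exact sequence of Lie algebroids attached to an arbitrary $D$ is therefore the sequence (\ref{seq}) of $\bar D$:
$$0\longrightarrow\Hom\big((\sT S\oplus F)/A\,,F\big)\longrightarrow\suit(\bar D)\longrightarrow\Ve_D/K\longrightarrow0\,.$$

\section{Extensions of Dirac-Lie algebroids}

Fix a Dirac-Lie algebroid $D$, given by the data $(S,K,A)$ of Theorem \ref{class}.

\begin{deff}
A Lie algebroid structure on $\Ve_D$ with anchor $\rho$ is \emph{compatible} if the projection $\Ve_D\to A$ preserves brackets. An \emph{extension of $D$ over} an open set $O\supset S$ is a fully supported Dirac-Lie algebroid $\widetilde D$ on $E|_O$ with $\widetilde D|_{\Ph_D}=D$.
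\end{deff}

\begin{lem}\label{restr}
A fully supported Dirac-Lie algebroid $\widetilde D$ on $E|_O$ extends $D$ if and only if $\Ve_{\widetilde D}|_S=\Ve_D$ and the bracket of $\Ve_{\widetilde D}$ restricts to a compatible one.
\end{lem}

\begin{proof}
The equality of the velocity bundles is clearly necessary. If it holds, the anchor of $\Ve_{\widetilde D}$ is tangent to $S$ by (\ref{first}), so the bracket restricts to $\Ve_D$. By (\ref{loc}), $\widetilde D$ extends $D$ exactly when its tensor $\tilde c$ reduces to $c$ modulo $K$ along $S$. In an adapted chart, $\tilde c$ is given by (\ref{c}) for $\Ve_{\widetilde D}$, and $c$ by (\ref{c}) for $A$. The derivative terms agree modulo $K$, so the condition is that the brackets agree modulo $K$.
\end{proof}

An extension removes the ambiguity of Remark \ref{amb}. It makes $D$ the restriction of the Lie algebroid $\widetilde D$ to an invariant submanifold. Suitable sections of $D$ extend locally to suitable sections of $\widetilde D$, so the whole of (\ref{seq}) becomes a sequence of Lie algebroids.

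\begin{theo}\label{crit}
The Dirac-Lie algebroid $D$ has an extension over some neighbourhood of $S$ if and only if $\Ve_D$ carries a compatible Lie algebroid structure which has a representation on $\nu$.
\end{theo}

\begin{proof}
An extension gives a compatible structure by Lemma \ref{restr}. This structure acts on $\nu$ by the Bott formula $u\cdot[Y]=[\rho\tilde u,Y]|_S \bmod\sT S$, where $\tilde u$ is a section of $\Ve_{\widetilde D}$ extending $u$.

Conversely, identify a tubular neighbourhood of $S$ with $\nu$. The representation is an action of $\Ve_D$ on the total space of $\nu$ by linear vector fields. Let $\widetilde U$ be the action Lie algebroid and $\tilde\rho$ its anchor. As a vector bundle, $\widetilde U$ is the pull-back of $\Ve_D$, and its restriction to the zero section is the Lie algebroid $\Ve_D$. Extend $\mu$ to a bundle map $\tilde\mu:\widetilde U\to E$. The map $(\tilde\rho,\tilde\mu)$ is injective over $S$, hence over a neighbourhood $O$ of $S$. Its image defines a fully supported Dirac-Lie algebroid on $E|_O$, which extends $D$ by Lemma \ref{restr}.
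\end{proof}

\begin{deff}
Let $W$ be a vector bundle over a neighbourhood of $S$. The \emph{stabilization} $D[W]$ is the Dirac-Lie algebroid on $E\oplus W$ given by the data $(S,K\oplus W|_S,A)$.
\end{deff}

It has the same phase bundle, the same structure $\bar D$, and the same core as $D$. Its velocity bundle is $\Ve_D\oplus W|_S$. A bundle $W$ given only over $S$ will be tacitly pulled back to a tubular neighbourhood. We can now state the main result.

\begin{theo}\label{main}
Let $D$ be a Dirac-Lie algebroid whose phase bundle has corank $k$ and is based on a submanifold $S$ of codimension $m$.
\begin{itemize}
\item[(a)] For $W=\Lambda^2K$, of rank $\binom k2$, the velocity bundle of $D[W]$ carries a compatible Lie algebroid structure.
\item[(b)] For $W=\Lambda^2K\oplus\Lambda^2\nu$, of rank $\binom k2+\binom m2$, the stabilization $D[W]$ has an extension over a neighbourhood of $S$.
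\item[(c)] Both ranks are optimal for all $k,m\ge0$. There is such a $D$ for which $\Ve_{D[W]}$ has no Lie algebroid structure with anchor $\rho$ whenever $\rk W<\binom k2$. There is also such a $D$ for which $D[W]$ has no extension whenever $\rk W<\binom k2+\binom m2$.
\end{itemize}
\end{theo}

\begin{proof}[Proof of (a) and (b)]
For a Euclidean vector bundle $V$ over $S$, let $\At(V)$ be the Atiyah algebroid of its orthonormal frame bundle \cite{Ma}. It is transitive, it acts on $V$, and the kernel of its anchor is $\mathfrak{so}(V)\simeq\Lambda^2V$. Choose metrics on $K$ and $\nu$ and form the fibre products of Lie algebroids
$$B_1=A\times_{\sT S}\At(K\oplus\R)\,,\qquad B_2=B_1\times_{\sT S}\At(\nu)\,.$$
Both project onto $A$. Since $\Lambda^2(K\oplus\R)\simeq K\oplus\Lambda^2K$, the kernels are isomorphic to $K\oplus W$, with $W$ as in (a) and (b) respectively. Exact sequences of vector bundles split, so there is a vector bundle isomorphism $B_i\simeq\Ve_D\oplus W$ commuting with the projections to $A$. It gives a compatible structure. As $B_2$ acts on $\nu$, Theorem \ref{crit} completes the proof of (b).
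\end{proof}

Part (c) is proved in the next section. For extensions over the whole of $M$ we need $W$ to be defined globally, and at the cost of a larger rank we can take it trivial.

\begin{lem}\label{triv}
Let $A$ be a Lie algebroid and let $V_1,V_2$ be vector bundles over its base. For all large $N$ there is a surjective morphism of Lie algebroids $B\to A$ over the identity, with kernel isomorphic to $V_1\oplus\R^N$ as a vector bundle, such that $B$ acts on $V_2$.
\end{lem}

\begin{proof}
Choose $V_3$ with $V=V_1\oplus V_2\oplus V_3$ trivial. The fibre product of $A$ and the three algebroids $\At(V_i)$ acts on each $V_i$. Let $B$ be its semidirect product with the representation $V_1\oplus\bigoplus_{i<j}(V_i\otimes V_j)\oplus\R^{N'}$. The kernel of $B\to A$ is isomorphic to $V_1\oplus\Lambda^2V\oplus\R^{N'}$.
\end{proof}

The next theorem assumes that quasi-velocities determine velocities. This holds for Lie algebroids and for all structures induced from them by constraints.

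\begin{theo}\label{global}
Suppose that $S$ is closed in $M$ and that $\mu:\Ve_D\to E|_S$ is injective. Then $D[\R^N]$ has an extension over $M$ for some $N$ if and only if the core $\cC_D$ is isomorphic to the restriction of a vector bundle over $M$.
\end{theo}

\begin{proof}
The core of an extension restricts to $\cC_D$, which proves necessity.

Conversely, let $Q$ be a vector bundle over $M$ extending $\cC_D^*=(\sT M\oplus E)|_S/\Ve_D$. As $\mu$ is injective, $\cC_D^*\simeq\sT M|_S\oplus R$, where $R=E|_S/\mu(\Ve_D)$. Extend this to a splitting $Q|_O=\sT O\oplus R$ over a tubular neighbourhood $O$. After shrinking $O$, there is a bundle map $j:\sT M\to Q$ which over $O$ is the inclusion of the first summand.

We construct an epimorphism $\psi:E\oplus\R^N\to Q$. On $E$, let $\psi$ be any extension of the quotient map $E|_S\to R$. On $\R^N$, define it by two finite families of sections of $Q$. The first lies in $\sT M$ along $S$ and spans $\sT M|_S$. The second vanishes on $S$ and spans $Q$ elsewhere. We may increase $N$ by adding zero sections. Over $O$ write $\psi=(\psi_1,\psi_2)$ and put $V=\ker\psi_2$. Then
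$$V|_S=\mu(\Ve_D)\oplus\R^N\simeq\Ve_{D[\R^N]}\,.$$

For large $N$ the bundle $V$ has two Lie algebroid structures. First, the subbundle
$$U'=\{(X,e)\in\sT M\oplus(E\oplus\R^N):\ jX=\psi e\}$$
projects onto $\sT M$ with kernel $\ker\psi$. By Lemma \ref{triv}, applied to $\sT M$, it becomes a Lie algebroid with anchor $\rho$ once $N$ is increased. Over $O$ it is the graph of $\psi_1|_V$, and this gives the first structure on $V$. Second, Lemma \ref{triv}, applied to $A$, $K$ and $\nu$, gives a compatible structure on $V|_S$ which acts on $\nu$. Since $V$ is isomorphic to the pull-back of $V|_S$, it carries the corresponding action Lie algebroid structure.

Any Lie algebroid can be rescaled by a function $f$, using the anchor $f\rho$ and the bracket
$$[u,v]_f=f[u,v]+\rho u(f)\,v-\rho v(f)\,u\,.$$
Indeed, $f[u,v]_f=[fu,fv]$, so the Jacobi identity holds where $f\ne0$. It holds on the support of $f$ by continuity, and trivially elsewhere. Choose functions $f_1,f_2$ on $M$ with disjoint supports, such that $f_1=1$ near $M\setminus O$ and $f_2=1$ near $S$. Rescale the two structures on $V$ by $f_1$ and $f_2$ respectively, and add them. The sum is a Lie algebroid, because near each point one summand vanishes. The graph of its anchor glues with $U'$ to a Lie algebroid in $\sT M\oplus E\oplus\R^N$. By Lemma \ref{restr}, this defines an extension of $D[\R^N]$.
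\end{proof}

\section{Optimality of the bounds}

The idea is to reduce a transitive Lie algebroid to a compact structure group $H$, and then to find many different characters of an elementary abelian 2-group in the Lie algebra of $H$.

\begin{lem}\label{hol}
Let $B$ be a transitive Lie algebroid over a connected manifold $S$ with finite fundamental group. Let $\g$ be the kernel of its anchor, let $\nu$ be a representation of $B$, and let $x\in S$. Then $\g$ and $\nu$ are associated with a principal $H$-bundle, through representations of $H$ on $\g_x$ and $\nu_x$, where $H$ is a compact Lie group with at most $|\pi_1(S)|$ components. Moreover, the adjoint module $\h$ is isomorphic to a submodule of $\g_x$.
\end{lem}

\begin{proof}
The algebroid $B$ acts on $\g$ by the bracket, hence on $\g\oplus\nu$. Let $\theta:\g\to\End(\g\oplus\nu)$ be the restriction of this action. A splitting $s:\sT S\to B$ of the anchor defines a connection on $\g\oplus\nu$, with $\nabla_X$ the action of $sX$. We have
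$$[\nabla_X,\theta(a)]=\theta(\nabla_Xa)\,,\qquad R^\nabla(X,Y)=\theta\big([sX,sY]-s[X,Y]\big)\,.$$
Thus $\theta_x$ is equivariant under the holonomy group $G\subset GL(\g_x)\times GL(\nu_x)$. By the Ambrose-Singer theorem, the Lie algebra of $G$ lies in $\theta(\g_x)$. The structure group reduces to $G$, and $\pi_0(G)$ is a quotient of $\pi_1(S)$ \cite[Chapter II]{KN}. Having finitely many components, $G$ has a compact subgroup $H$ with $G/H$ contractible \cite[Chapter XV]{Ho}, so the structure group reduces further to $H$. Now $\h$ is a submodule of the quotient $\theta(\g_x)$ of $\g_x$, and representations of $H$ are completely reducible.
\end{proof}

We use the following theorem of Dwyer and Zabrodsky \cite{DZ}: \emph{if $P$ is a finite $p$-group and $G$ is a compact Lie group, not necessarily connected, then every map $BP\to BG$ is homotopic to the map induced by a homomorphism $P\to G$.} We need a finite-dimensional version of it, uniform in the target. Let $X_j$ be the $j$-skeleton of a CW model of $BP$ with finite skeleta. Call a principal $G$-bundle over $X_j$ \emph{flat} if it is isomorphic to the bundle induced by a homomorphism $P\to G$.

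\begin{lem}\label{flat}
Let $P$ be a finite 2-group, $d\ge0$ and $q\ge3$. There is $N\ge q$ such that, for every compact Lie group $H$ of dimension at most $d$, every principal $H$-bundle over $X_N$ is flat over $X_q$.
\end{lem}

\begin{proof}
Consider first one compact Lie group $G$. For $j\ge q$, let $\Sigma_j$ be the set of isomorphism classes of $G$-bundles over $X_j$ which extend to $X_{j+1}$. This set is finite. Indeed, two maps $X_{j+1}\to BG$ have homotopic restrictions to $X_j$ if they become homotopic in the $j$-th Postnikov section of $BG$. By obstruction theory there are only finitely many homotopy classes of maps from $X_{j+1}$ to this section, because $\Hom(P,\pi_0G)$ is finite and so are the groups with local coefficients
$$H^i(X_{j+1};\pi_iBG)=H^i(P;\pi_iBG)\,,\qquad2\le i\le j\,.$$
Here we use that $P$ is finite and $\pi_iBG$ is finitely generated.

The elements of $\Sigma_j$ which are not flat over $X_q$ form an inverse system of finite sets. If all these sets were non-empty, they would contain a compatible sequence. By the homotopy extension property, it would give a map $BP\to BG$ whose bundle is not flat over $X_q$, contrary to the Dwyer-Zabrodsky theorem. So a number $N$ as required exists for each single $G$.

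Up to isomorphism, there are finitely many compact semisimple Lie algebras $\mathfrak s$ of dimension at most $d$. Each compact group $\Aut(\mathfrak s)$ has finitely many open subgroups. Choose $N$ which works for all of these subgroups.

Now let $\cP$ be an $H$-bundle over $X_N$, and put $\mathfrak s=[\h,\h]$. The image $G$ of $H$ in $\Aut(\mathfrak s)$ is open, so the associated $G$-bundle is flat over $X_q$. Hence it reduces over $X_q$ to a finite subgroup of $G$, and $\cP|_{X_q}$ reduces to the preimage $H'\subset H$ of this subgroup. The Lie algebra of $H'$ is the centre of $\h$. The identity component of $H'$ is therefore a torus, and $\pi_i(BH')=0$ for $i\ge3$. As $q\ge3$, the classifying map $X_q\to BH'$ extends to $BP$. The Dwyer-Zabrodsky theorem for $H'$ shows that $\cP|_{X_q}$ is flat.
\end{proof}

Let $z(d)\ge1$ be the largest order of the centre of a compact connected semisimple Lie group of dimension at most $d$, the trivial group included.

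\begin{lem}\label{char}
Let $H$ be a compact Lie group of dimension at most $d$, with at most four components. Let $\Delta$ be a finite group, and let $\phi:\Delta\to H$ and $\chi:\Delta\to\{\pm1\}$ be homomorphisms. Suppose that $g\in H$ has finite order greater than $4z(d)|\Delta|$ and that
$$\phi(a)\,g\,\phi(a)^{-1}=g^{\chi(a)}\qquad\text{for all }a\in\Delta\,.$$
Then the character $\chi$ occurs in the representation $\Ad\circ\phi$ of $\Delta$ on $\h$.
\end{lem}

\begin{proof}
The element $g_1=g^{|\pi_0H|}$ belongs to the identity component of $H$, hence to a maximal torus. Let $C$ be the identity component of the centralizer of $g_1$. It contains this torus, so $g_1$ lies in the centre $Z$ of $C$. Let $T$ be the identity component of $Z$. As $C=T\cdot[C,C]$, the group $Z/T$ is a quotient of the centre of $[C,C]$. Hence $g_2=g^e\in T$ for some $e$ with $1\le e\le4z(d)$.

The elements $g_1$ and $g_1^{-1}$ have the same centralizer, so $\phi(\Delta)$ normalizes $C$ and $T$. Thus
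$$\Theta(t)=\prod_{a\in\Delta}\big(\phi(a)\,t\,\phi(a)^{-1}\big)^{\chi(a)}$$
is an endomorphism of the torus $T$. It is non-trivial, because $\Theta(g_2)=g^{e|\Delta|}\ne1$. Its differential $\sum_a\chi(a)\Ad_{\phi(a)}$ is therefore non-zero, and $\Delta$ acts on the image of this operator by $\chi$.
\end{proof}

\begin{theo}\label{lower}
Let $k,m\ge0$, and let $K$ and $\nu$ be the two tautological bundles over the product of Grassmannians
$$S=\mathrm{Gr}_k(\R^{k+n})\times\mathrm{Gr}_m(\R^{m+n})\,,$$
with $n$ sufficiently large. Let $B$ be a transitive Lie algebroid over $S$ which has a representation on $\nu$. If the kernel $\g$ of its anchor is isomorphic, as a vector bundle, to $K\oplus W$, then
$$\rk W\ge\binom k2+\binom m2\,.$$
\end{theo}

\begin{proof}
Put $d=k+\binom k2+\binom m2$, $l=k+m$ and $q=\max(3,d,l)$. We have to show that $\rk\g\ge d$.

Let $\Gamma=O(k)\times O(m)\subset O(l)$. Let $\Delta\subset\Gamma$ be the group of diagonal matrices, with coordinate characters $\varepsilon_1,\dots,\varepsilon_l$. Then $H^*(B\Delta;\FF_2)=\FF_2[t_1,\dots,t_l]$, and $H^*(B\Gamma;\FF_2)$ injects into this ring \cite{MS}. Each character $\chi$ of $\Delta$ has a first Stiefel-Whitney class $t_\chi$, with $t_{\varepsilon_i}=t_i$ and $t_{\chi\chi'}=t_\chi+t_{\chi'}$. A real representation $\bigoplus\chi$ of $\Delta$ has total class $\prod(1+t_\chi)$.

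Let $\mathcal I$ be the set of pairs $i<j$ such that both indices are at most $k$, or both exceed $k$. It has $\binom k2+\binom m2$ elements. Fix $s$ with $2^s>4z(d)2^l$. For $(i,j)\in\mathcal I$, let $r_{ij}\in\Gamma$ be the rotation by the angle $2\pi/2^s$ in the $(i,j)$-plane. Then
\begin{equation}\label{dih}
a\,r_{ij}\,a^{-1}=r_{ij}^{\,\varepsilon_i(a)\varepsilon_j(a)}\,,\qquad a\in\Delta\,,
\end{equation}
so $\Delta$ and $r_{ij}$ generate a finite 2-group $P_{ij}$. Choose $N\ge q$ for which Lemma \ref{flat} holds for all the $P_{ij}$, and take $n>N$.

The classifying map $S\to B\Gamma$ is $n$-connected. In particular $|\pi_1(S)|\le4$, and $S$ has the same cohomology as $B\Gamma$ in degrees up to $q$. We can therefore regard the total Stiefel-Whitney class $w(V)$ of a bundle $V$ over $S$ of rank at most $q$ as an element of $H^*(B\Gamma;\FF_2)$. It is then a polynomial in the $t_i$ of degree at most $\rk V$.

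Suppose that $\rk\g<d$. The Whitney formula involves only degrees below $q$, so we have identities of polynomials
\begin{equation}\label{sw}
w(\g)=w(W)\prod_{i\le k}(1+t_i)\,,\qquad w(\nu)=\prod_{i>k}(1+t_i)\,.
\end{equation}
Let $\cP$ be the principal $H$-bundle of Lemma \ref{hol}. The group $H$ has dimension less than $d$ and at most four components.

Fix $(i,j)\in\mathcal I$ and put $P=P_{ij}$. The map $X_N\to BP\to B\Gamma$ lifts to $S$ up to homotopy. By Lemma \ref{flat}, the pull-back of $\cP$ to $X_q$ is induced by a homomorphism $\phi:P\to H$. Through $\phi$, the spaces $\g_x$ and $\nu_x$ become representations of $P$. Their Stiefel-Whitney classes agree on $X_q$ with the restrictions of $w(\g)$ and $w(\nu)$. They agree on $BP$ as well, because restriction to $X_q$ is injective in degrees up to $q$. Restricting to $B\Delta$, we conclude that the polynomials (\ref{sw}) are the total classes of $\g_x$ and $\nu_x$ as representations of $\Delta$.

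By unique factorization, each of $\varepsilon_1,\dots,\varepsilon_l$ occurs in $\g_x\oplus\nu_x$. So $\phi$ is injective on $\Delta$. The only element of order two in the cyclic group generated by $r_{ij}$ belongs to $\Delta$. Hence $\phi(r_{ij})$ has order $2^s$. By (\ref{dih}) and Lemma \ref{char}, the character $\varepsilon_i\varepsilon_j$ occurs in $\h$, and thus in $\g_x$. Consequently $1+t_i+t_j$ divides $w(\g)$.

The polynomial $w(\g)$ is non-zero and does not depend on $(i,j)$. It is divisible by the $d$ distinct irreducible polynomials
$$1+t_i\quad(i\le k)\,,\qquad1+t_i+t_j\quad((i,j)\in\mathcal I)\,.$$
So $d\le\deg w(\g)\le\rk\g$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Take $S$, $K$ and $\nu$ as in Theorem \ref{lower}. Let $M$ be the total space of $\nu$, and let $E$ be the pull-back of $\sT S\oplus K$. Then $F=\sT S$. Let $A\simeq\sT S$ be the diagonal in $\sT S\oplus F$. The resulting Dirac-Lie algebroid $D$ has velocity bundle $\sT S\oplus K$. If $D[W]$ has an extension, Theorem \ref{crit} makes $\sT S\oplus K\oplus W$ a transitive Lie algebroid acting on $\nu$. Hence $\rk W\ge\binom k2+\binom m2$.

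For the other bound, use the same construction with $S=\mathrm{Gr}_k(\R^{k+n})$ and $M=S\times\R^m$. A Lie algebroid structure on $\Ve_{D[W]}$ with anchor $\rho$ is transitive with kernel $K\oplus W$. Theorem \ref{lower} for the pair $(k,0)$ gives $\rk W\ge\binom k2$.
\end{proof}

\section{Constraints and Euler-Lagrange equations}

\subsection{Induced Dirac algebroids}

A subbundle $V\subset\Ve_D$, based on $S'\subset S$, induces the Dirac algebroid $D^V=(D\cap\tau_2^{-1}(V))+V^0$. Its integrability was characterized in \cite[Theorem 5.3]{GG} when $D$ is the graph of a Poisson tensor. Theorem \ref{class} removes this assumption.

\begin{theo}
Let $D$ be any Dirac-Lie algebroid. Then $D^V$ is a Dirac-Lie algebroid if and only if $V$ contains $K|_{S'}$ and $V/K$ is a Lie subalgebroid of $A$.
\end{theo}

\begin{proof}
The structure $D^V$ is given by (\ref{loc}) with phase bundle $F^*|_{S'}$, velocity bundle $V$, and tensor $c|_{\Lambda^2V}$. By (\ref{first}), it satisfies (I) exactly when $K|_{S'}\subset V$ and $\rho(V)\subset\sT S'$. In that case (\ref{c}) shows that the bracket which it induces on sections of $V/K$ is the restriction of the bracket of $A$. By Step 1 in the proof of Theorem \ref{class}, condition (II) holds exactly when these sections are closed under the bracket.
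\end{proof}

\subsection{Lagrangian dynamics}

Let $L:E\to\R$ be a Lagrangian. According to \cite[Example 7.1]{GG}, a curve $(x(t),y(t))$ in $E$ solves the Euler-Lagrange equation on $D$ if (\ref{loc}) holds with $\xi=\pa L/\pa y$ and $p=-\pa L/\pa x$, the dots being time derivatives. In general $L$ does not descend to $A$. To compare this equation with mechanics on Lie algebroids \cite{We}, one therefore needs a bracket on a bundle which maps to $E$. Theorem \ref{main}(a) always provides one.

\begin{theo}
Let $B=\Ve_D\oplus W$ carry a compatible Lie algebroid structure, and extend $\mu:\Ve_D\to E$ by zero on $W$. For any Lagrangian $L$, the solutions of the Euler-Lagrange equation on $D$ are exactly the curves $\mu\circ b$, where $b$ solves the Euler-Lagrange equation of $L\circ\mu$ on the Lie algebroid $B$ and the momentum of $b$ annihilates $K$ at some instant.
\end{theo}

\begin{proof}
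For the pull-back of $L$ to $E\oplus W$, the equations on $D[W]$ are those on $D$, with an arbitrary $W$-component. So we may assume $W=0$. Put $\ell(x,\eta)=L(x,\eta^\alpha\mu_\alpha)$. Its momentum is $w_\beta=\pa\ell/\pa\eta^\beta=\la\xi,\mu_\beta\ra$. Along a curve with $\dot x=\eta^\alpha\rho_\alpha$, the chain rule gives
$$\dot w_\beta-\rho^a_\beta\frac{\pa\ell}{\pa x^a}-\eta^\alpha\la w,[u_\alpha,u_\beta]\ra
=p_a\rho^a_\beta+\dot\xi_i\mu^i_\beta-\eta^\alpha\big\la\xi,\ \mu[u_\alpha,u_\beta]-\rho_\alpha(\mu_\beta)+\rho_\beta(\mu_\alpha)\big\ra\,.$$
The vanishing of the left-hand side is the Euler-Lagrange equation on $B$. If $\xi\in F^*$, then by compatibility and (\ref{c}) the vanishing of the right-hand side is the last equation of (\ref{loc}). Finally, $\xi\in F^*$ means $w|_K=0$. As $K$ is an ideal of $B$ with zero anchor, the equations with $u_\beta\in K$ form a homogeneous linear differential system for $w|_K$. So $w|_K$ vanishes identically if it vanishes once.
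\end{proof}

\section{Examples}

\begin{example} \textbf{(Second class constraints)}

\medskip\noindent
Let $S$ be a submanifold of a Riemannian manifold $M$. Put $E=\sT M$ and $K=(\sT S)^\perp$, so that $F\simeq\sT S$, and let $A$ be the diagonal in $\sT S\oplus F$. The phase bundle $\sT^*S\subset\sT^*M$ is the usual phase space of a particle constrained to $S$, and $\bar D$ is the graph of its symplectic form. The velocity bundle is $\sT M|_S$, and $\rho$ is the orthogonal projection onto $\sT S$.

For $S=\mathbb{CP}^1\subset\mathbb{CP}^2$ there is no Lie algebroid bracket with this anchor. Suppose there were one, and take the connection $\nabla$ on $K$ from the proof of Lemma \ref{hol}. It preserves the fibrewise bracket, so all fibres of $K$ are isomorphic two-dimensional Lie algebras. If they are abelian, then $\nabla$ is flat. Otherwise $[K,K]$ is a line subbundle. In both cases $K$ is trivial, since $S$ is a 2-sphere. But $K$ has Euler number 1. By Theorem \ref{main}(a), one additional quasi-velocity removes the obstruction.
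\end{example}

\begin{example} \textbf{(No global extension)}

\medskip\noindent
Let $S$ be a circle in $M=\R^2$, let $E=M\times\R^2$, and let $K=0$. Take for $A$ a M\"obius line subbundle of $E|_S$, with zero anchor and bracket. Here $k=0$ and $m=1$, so $D$ itself has an extension near $S$. Its core is not orientable, while every vector bundle over $\R^2$ is trivial. Hence no stabilization of $D$ has an extension over $M$. The neighbourhood in Theorem \ref{main}(b) therefore cannot be replaced by $M$, however large $W$ is.
\end{example}

\section{Concluding remarks}

A Dirac-Lie algebroid with a proper phase bundle determines a Lie algebroid only on the quotient $\Ve_D/K$. Lifting the bracket to the velocity bundle requires, in the worst case, exactly $\binom k2$ additional quasi-velocities. Passing to a fully supported structure requires exactly $\binom k2+\binom m2$. The worst cases occur already when the phase space is a cotangent bundle with its canonical symplectic form.

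Two questions are left open. The compactness argument in Lemma \ref{flat} gives no estimate of the dimension of $S$ at which the bounds are attained. We also do not know whether Theorem \ref{global} holds without the injectivity of $\mu$.

\end{document}
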